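# Exact crystallization and arbitrary quantized Hall conductivity in an emergent dice lattice

Claude

*Autonomous unpublished manuscript*

## Abstract

Pairs of attractive fermions in a shaken triangular lattice were predicted, from simulated annealing, to form a dice pattern on which the unpaired fermions have Hall conductivity 2. We prove that this system has self-organized Hall insulators as exact ground states, and that their Hall conductivity can be any nonzero integer. The only microscopic hopping used is interaction-induced tunneling between nearest neighbors. The main tool is an energy inequality that holds for every arrangement of the pairs and needs no spectral gap. The same method gives crystalline order at positive temperature. A change of the shaking waveform alone yields a crystal with conductivity 2. If the two $p$-levels are split, steady shaking yields conductivity 3 and pulsed shaking yields any value. For the original single-tone drive, we show that the dice pattern is not optimal at low filling, and that it is exact at the Hall plateau once the pairs repel above an explicit threshold. All statements concern the effective high-frequency Hamiltonians.

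## Introduction

The quantized Hall conductivity of a band insulator is the Chern number of its filled bands [1]. Haldane showed that it can be nonzero without a net magnetic field [2]. In most models of this quantum anomalous Hall effect, the lattice that carries the bands is imposed from outside.

Dutta, Przysiężna and Zakrzewski proposed that the atoms could build this lattice themselves [3], following related work on the square lattice [4]. In their shaken Fermi mixture, immobile pairs occupy one third of the sites of a triangular lattice. Annealing on up to $20\times12$ sites selected a dice pattern, whose lowest band has Chern number 2.

States that combine spontaneous crystalline order with a Chern number are now called anomalous Hall crystals. They have been found in Hartree–Fock theory [5] and by exact diagonalization [6], recently with Chern number 2 on 36 sites [7]. There is also experimental evidence in rhombohedral graphene [8]. On imposed dice lattices, Chern numbers from 2 to 4 have been reported [9, 10], and distant hopping or periodic quenches give large values on other imposed lattices [11].

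Proofs of crystallization exist for the related Falicov–Kimball model, at half filling on bipartite lattices [12] and at strong coupling, including on the triangular lattice [13]. Those insulators are connected to an atomic limit and have no Hall response. We know of no earlier proof that tunneling selects a crystal with nonzero Chern number.

Here we give such a proof for the system of Ref. [3] with modified shaking, and we raise its Hall conductivity from 2 to any integer. One tunneling channel orders the pairs, and weaker channels set the topology. The strong channel leaves a flat band at the Fermi level, so the weak ones cannot be treated perturbatively. We control them by eigenvalue interlacing instead.

## Results

### The model

Consider a triangular lattice with bond vectors $\boldsymbol\delta_j=(\cos\frac{j\pi}{3},\sin\frac{j\pi}{3})$, $j=0,\dots,5$, on a torus of $N$ sites. The side lengths are multiples of 3 and exceed four times the range $\rho$ defined below.

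As in Ref. [3], every $\uparrow$ fermion is bound to a $\downarrow$ fermion. These composites occupy a set $\mathcal C$ of sites, and we call the other sites vacant. An excess $\downarrow$ fermion occupies the $s$-orbital of a vacant site or an orbital $p_\sigma$, $\sigma=\pm1$, of a composite. Strong circular shaking removes intraband tunneling and pins the composites. The ground state is then found by minimizing over $\mathcal C$.

The remaining process is interaction-induced $sp$ tunneling. With $\zeta=e^{i\pi/3}$, define

$$
(T_\ell)_{\mathbf i,\mathbf i+\boldsymbol\delta_j}=\zeta^{\ell j}/\sqrt2 ,\qquad \mathbf i\in\mathcal C,\quad \mathbf i+\boldsymbol\delta_j\notin\mathcal C . \tag{1}
$$

A weak additional shaking tone opens a channel $g e^{i\Delta t}T_{m-\sigma}+\text{h.c.}$ into $p_\sigma$. The amplitude $g$, the detuning $\Delta$ and the index $m$ (mod 6) can be chosen freely (see Methods). If the two $p$-levels are degenerate, each tone acts on both. If they are split, for example by rotating the wells [14], each tone acts on one.

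A resonant channel is a hopping term. A channel with $|\Delta|\gg|g|$ contributes

$$
\frac{|g|^2}{\Delta}\left(T_\ell T_\ell^\dagger-T_\ell^\dagger T_\ell\right). \tag{2}
$$

An orbital reached only by detuned channels has a conserved population, which we take to be zero.

Let $b(\mathcal C)$ be the number of bonds that join two composites. Then

$$
\operatorname{Tr}T_\ell^\dagger T_\ell=3|\mathcal C|-b(\mathcal C). \tag{3}
$$

At $|\mathcal C|=N/3$, we have $b=0$ only if $\mathcal C$ is one of the three sublattices. These are the three dice patterns. In each of them we label the composite sublattice A and the vacant sublattices B and C.

### The ground state composite structure

Equations (2) and (3) suggest that virtual tunneling keeps composites apart, as argued for the square lattice in Ref. [4]. The following theorem shows that no sufficiently weak local term can overturn this tendency, even though it reorganizes the states at the Fermi level.

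Keep one orbital per site. Let the one-body Hamiltonian, measured from the chemical potential, be

$$
h_{\mathcal C}=-\lambda D_{\mathcal C}+W_{\mathcal C},\qquad D_{\mathcal C}\ge0,\quad \operatorname{Tr}D_{\mathcal C}=3|\mathcal C|-b(\mathcal C),\quad \|W_{\mathcal C}\|\le w, \tag{4}
$$

with $\lambda>0$. Let $B_\rho(x)$ be the hexagon of sites within $\rho$ steps of $x$. We assume that $D$ and $W$ have range $\rho\ge1$: row $x$ vanishes outside $B_\rho(x)$ and is determined by $\mathcal C\cap B_\rho(x)$ through a translation-invariant rule. The lowest fermion energy is $\mathcal G(\mathcal C)=\operatorname{Tr}\min(h_{\mathcal C},0)$.

**Theorem 1.**

(i) *For every configuration with $|\mathcal C|=N/3$,*

$$
\mathcal G(\mathcal C)-\mathcal G(\mathrm{dice})\ \ge\ (\lambda-36\rho^2w)\,b(\mathcal C). \tag{5}
$$

(ii) *Let $\lambda\ge6000\rho^2w$ and $k_BT\le\lambda/(4000\rho^2)$, and give the composites the chemical potential $-3\lambda/2$. Impose one dice pattern as the boundary condition of a hexagon of any size. Then the occupation of each site differs from that pattern with probability less than $10^{-4}$.*

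Part (i) also settles the problem at fixed fermion number. The quantity $\mathcal G(\mathcal C)$ is a lower bound on the energy at every fermion number, and the dice pattern attains it when its negative levels are filled. Part (ii) shows that translation symmetry is spontaneously broken at positive temperature.

We call a model a *Hall crystal of index $\nu$ at filling $n$* if it has two properties:

- On every torus as above, with $N/3$ composites and $nN$ excess fermions, it has exactly three ground states, one for each dice pattern.
- In these states the fermions fill gapped bands whose total Chern number has magnitude $\nu$. Thus $|\sigma_{xy}|=\nu$ in units of the conductance quantum.

### Quantum anomalous Hall effect under steady shaking

First keep the $p$-levels degenerate, so that the static system is exactly that of Ref. [3]. Apply three tones $m=1,3,5$ with distinct detunings. Choose $|g|^2/\Delta$ equal to $(\lambda+u)/2$, $-(\lambda-u)/2$ and $(\lambda-u)/2$ respectively, where $u>0$. The $\ell=4$ terms cancel, and the $s$-fermions have the Hamiltonian

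$$
h=-\lambda T_0^\dagger T_0-u\,T_2^\dagger T_2+\tfrac72u . \tag{6}
$$

Next split the $p$-levels and use three channels:

- a detuned $\ell=0$ channel into $p_+$, with $|g|^2/\Delta=\lambda$;
- a detuned $\ell=5$ channel into $p_-$, with $|g|^2/\Delta=-u$;
- a resonant $\ell=2$ channel into $p_-$, with $g=\sqrt2u$ and residual detuning $4u$.

Let $\Pi_p$ and $\Pi_s$ project on the $p_-$ and $s$ orbitals. At chemical potential $2u$,

$$
h=-\lambda T_0^\dagger T_0+u\left[T_5^\dagger T_5-T_5T_5^\dagger+\sqrt2\,(T_2+T_2^\dagger)+2(\Pi_p-\Pi_s)\right]. \tag{7}
$$

**Theorem 2.**

(a) *For $\lambda\ge24u$, model (6) is a Hall crystal of index 2 at filling $1/3$.*

(b) *For $\lambda\ge1900u$, model (7) is a Hall crystal of index 3 at filling $2/3$.*

*In both cases the band gap is at least $u$.*

### Arbitrary Hall conductivity under pulsed shaking

With split $p$-levels, a superposition of the six resonant channels into $p_-$ addresses a single bond direction:

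$$
S_j=\sum_{\mathbf i\in\mathcal C,\ \mathbf i+\boldsymbol\delta_j\notin\mathcal C}\left(\hat p^\dagger_{-,\mathbf i}\,\hat s_{\mathbf i+\boldsymbol\delta_j}+\text{h.c.}\right).
$$

The bonds in this sum are disjoint, so a pulse $e^{-i\theta S_j}$ has range one.

Fix $\nu\ge1$ and let $(j_1,\dots,j_\nu)=(3,1,3,1,\dots)$. Define the pulse sequences

$$
U=e^{-i\pi S_{j_{\nu-1}}/2}\cdots e^{-i\pi S_{j_1}/2},\qquad U'=e^{-i\pi S_1/4}.
$$

One period consists of three intervals of equal length $\tau\ll1/\lambda$:

1. Apply $uS_1$ together with a detuned channel $T_{\rm B}=(T_0+T_3)/\sqrt2$ into $p_+$, with $|g|^2/\Delta=\lambda$.
2. Apply $uS_{j_\nu}$, preceded by $U$ and followed by $U^\dagger$.
3. Apply $uS_5$, preceded by $U'$ and followed by $U'^\dagger$.

Up to an overall duty factor, the average Hamiltonian [15] at chemical potential $u/2$ is

$$
h=-\lambda T_{\rm B}^\dagger T_{\rm B}+u\left(S_1+U^\dagger S_{j_\nu}U+U'^\dagger S_5U'\right)-\tfrac12u . \tag{8}
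$$

**Theorem 3.** *For every $\nu\ge1$ and $\lambda>126(2\nu+1)^2u$, model (8) is a Hall crystal of index $\nu$ at filling $2/3$, with band gap $u$.*

On the dice pattern, the pulses produce $\nu$ interpenetrating copies of the Qi–Wu–Zhang model [16]. Switching bonds in time and raising Chern numbers by distant hopping are known methods [11, 17]. The new point is that the lattice on which the sequence acts is itself the ground state, against all arrangements of the composites.

In all three models the mirror-image drive reverses the sign of $\sigma_{xy}$. Theorem 1(ii) applies to each of them when $\lambda/u$ is large enough.

### The single-tone resonance

For circular shaking at the one-photon resonance, the Hamiltonian of Ref. [3] is $J(T_0+T_2+\text{h.c.})$. Here $T_0$ leads into $p_+$ and $T_2$ leads into $p_-$. We allow an additional repulsion $Vb(\mathcal C)$ between neighboring composites.

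**Theorem 4.** *For $V>2\sqrt3\,J$, this model is a Hall crystal of index 2 at filling $1/3$, with band gap larger than $J/2$. For $V=0$ and sufficiently small positive filling, the dice pattern is not a ground state on large tori.*

The case $V=0$ at filling $1/3$ is not decided by our bounds.

## Conclusions

Nearest-neighbor interaction-induced tunneling can both assemble a dice lattice and give it any prescribed integer Hall conductivity. The crystal is the exact ground state at arbitrarily large size, and its order survives at positive temperature. The spontaneously broken symmetry is translation, while the drive fixes the sign of the Hall response.

Like Ref. [3], we have worked with effective Hamiltonians, and we have not treated heating or preparation. The gaps in Theorems 2 and 3 are small compared with the bare $sp$ amplitude, so we claim no gain in operating temperature. The thresholds are sufficient conditions and are not sharp. For model (6), for example, an argument adapted to the model lowers the general threshold on $\lambda/u$ from about $10^3$ to 24.

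## Methods

### Tunneling channels

In the co-moving frame and the interaction picture, the $sp$ amplitude on bond $j$ is [3]

$$
\frac{J_{sp}}{\sqrt2}\,\zeta^{-\sigma j}e^{iE_\sigma t}e^{i\boldsymbol\delta_j\cdot\mathbf A(t)},
$$

where $E_\sigma$ is the energy needed to occupy $p_\sigma$ on a composite. Take a sum of circular tones,

$$
\boldsymbol\delta_j\cdot\mathbf A=K_0\sin\left(\tfrac{j\pi}3-\Omega t\right)+\sum_a\kappa_a\sin\left(\epsilon_a\tfrac{j\pi}3-\Omega_at+\phi_a\right).
$$

Here $\epsilon_a=\pm1$, $\kappa_a\ll1$, and $K_0$ is the first zero of the Bessel function $\mathcal J_0$. Choose $\Omega$ generic and $\Omega_a=E_\sigma-\Delta_a-n_a\Omega$.

By the Jacobi–Anger expansion, the slow terms of first order in $\kappa_a$ are $g_ae^{i\Delta_at}T_{m_a-\sigma}$, with

$$
g_a=\tfrac12J_{sp}\kappa_ae^{i\phi_a}\mathcal J_{n_a}(K_0),\qquad m_a=n_a+\epsilon_a .
$$

The values $n_a=\pm1,\pm2$ give every $m_a$ modulo 6. Equation (2) is the standard second-order term [15], and cross terms between different detunings average out.

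Slow intraband terms are $O(\kappa^2)$ because $\mathcal J_0(K_0)=0$. At fixed small $g/\Delta$, every term we retain is proportional to $\kappa$. The retained terms therefore dominate when the high-frequency limit is taken first and $\kappa$ is then made small.

### Spectral inequalities and defects

For a Hermitian matrix $A$, let $A_+=\max(A,0)$, and let $A_\Pi$ be its compression to the range of a projection $\Pi$. Since $A\le A_+$,

$$
\operatorname{Tr}(A_\Pi)_+\le\operatorname{Tr}\Pi A_+\Pi . \tag{9}
$$

Bulk bounds of this kind were used for the Falicov–Kimball model in Ref. [18].

Suppose that $A\le w$, that $\Pi$ removes $d$ dimensions, and that $\varphi\ge0$ is nondecreasing. For eigenvalues in decreasing order, Cauchy interlacing reads $\varepsilon_{k+d}(A)\le\varepsilon_k(A_\Pi)\le\varepsilon_k(A)$ [19]. Hence

$$
0\le\operatorname{Tr}\varphi(A)-\operatorname{Tr}\varphi(A_\Pi)\le d\,\varphi(w). \tag{10}
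$$

Equation (4) gives $h\le w$, so the error in (10) does not depend on $\lambda$.

Let $n_\triangle$ be the number of composites on an elementary triangle, and call the triangle *bad* if $n_\triangle\ne1$. There are $2N$ triangles. Each site belongs to six of them and each bond to two, so

$$
\sum_\triangle(n_\triangle-1)^2=4b+2N-6|\mathcal C| . \tag{11}
$$

Let $N_k$ count the triangles with $k$ composites. At $|\mathcal C|=N/3$ there are at most $4b$ bad triangles, and

$$
N_2+3N_3=2b,\qquad N_0=N_2+2N_3\le2b . \tag{12}
$$

A good triangle determines a dice pattern, and good triangles that share an edge determine the same one. Call $x$ *$\rho$-regular* if $B_\rho(x)$ contains no bad triangle. Then $\mathcal C$ agrees on $B_\rho(x)$ with one dice pattern, which we call the label of $x$.

Regular sites within distance $\rho$ have equal labels, because their hexagons share a triangle. Each triangle lies in $3\rho^2$ of the hexagons $B_\rho(x)$.

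### Proof of Theorem 1

**Part (i).** Write

$$
\mathcal G=-\lambda(3|\mathcal C|-b)+\Phi,\qquad \Phi=\operatorname{Tr}W-\operatorname{Tr}h_+ .
$$

Delete the $d\le12\rho^2b$ sites that are not $\rho$-regular. The remaining matrix is a direct sum, over the three labels, of compressions of the perfect dice Hamiltonians.

Equations (10) and (9) give $\Phi\ge\sum_xk_x$. At a deleted site, $k_x=-2w$. At a regular site, $k_x=(W-h_+)_{xx}$ is evaluated in the perfect pattern that labels $x$, and it lies in $[-2w,w]$.

Now write $\sum_xk_x=\frac16\sum_\triangle\sum_{x\in\triangle}k_x$. In a perfect pattern, every triangle contributes the same amount. In general, the regular vertices of a triangle share a label, and each deleted vertex lowers the triangle's sum by at most $3w$. Therefore

$$
\Phi(\mathcal C)\ge\Phi(\mathrm{dice})-3wd\ge\Phi(\mathrm{dice})-36\rho^2w\,b ,
$$

which is (5).

**Part (ii).** We use a Peierls argument with Dobrushin's shift of interiors [20]. Let $\beta=1/k_BT$ and trace out the fermions. By (11), the weight of $\mathcal C$ is proportional to $e^{-\beta F}$, where

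$$
F=\frac\lambda4\sum_\triangle(n_\triangle-1)^2+\Phi_\beta,\qquad \Phi_\beta=\operatorname{Tr}W-\beta^{-1}\operatorname{Tr}\ln(1+e^{\beta h}).
$$

A *contour* $\gamma$ is a connected component of the set of sites that are not 2-regular. Each bad triangle contributes twelve connected sites, namely its vertices and their neighbors. Thus $\gamma$ contains at least $|\gamma|/12$ bad triangles. The boundary condition means that all contours lie in the given hexagon, and that $\mathcal C$ is the chosen pattern on the rest of a larger torus.

*Erasing a contour.* In each component of the complement of $\gamma$, the sites adjacent to $\gamma$ are 2-regular. They form a connected set, because the lattice is a planar triangulation, so they share a label. Define $\mathcal C'$ as follows:

- Keep $\mathcal C$ on the exterior component.
- Put the pattern with the exterior label on $\gamma$.
- On each interior component, give $x$ the former occupation of $x+\mathbf v$. Here $\mathbf v$ is zero or a bond vector, chosen to convert the label of that component into the exterior label.

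No triangle touching $\gamma$ is bad in $\mathcal C'$. Every bad triangle of $\mathcal C'$ is a copy of a distinct bad triangle from another contour. Those contours are not adjacent to $\gamma$, so they stay in their components after the shift. Hence $\mathcal C'$ obeys the boundary condition, and the first term of $F$ falls by at least $\lambda|\gamma|/48$.

*The fermionic cost.* Compress $h_{\mathcal C'}$ to the sites farther than $\rho+1$ from $\gamma$. Compress $h_{\mathcal C}$ to the same sets, each shifted by its $\mathbf v$. Different components are uncoupled in both matrices, so the two compressions coincide. Each omits at most $|B_{\rho+1}||\gamma|\le19\rho^2|\gamma|$ sites. By (10),

$$
|\Phi_\beta(\mathcal C)-\Phi_\beta(\mathcal C')|\le19\rho^2|\gamma|\,(3w+\beta^{-1}\ln2).
$$

For $\lambda\ge6000\rho^2w$, the ratio of the weights of $\mathcal C$ and $\mathcal C'$ is therefore at most $\big(2^{19\rho^2}e^{-\beta\lambda/100}\big)^{|\gamma|}$.

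*Counting.* Given $\gamma$ and $\mathcal C'$, we recover $\mathcal C$ from its values within distance 2 of $\gamma$. There are at most $2^{19|\gamma|}$ possibilities. A wrongly occupied site lies in a contour or is enclosed by one, and there are at most $k\,36^k$ such contours of size $k$. Its probability is thus at most $\sum_{k\ge1}kz^k$, with

$$
z=36\cdot2^{19+19\rho^2}e^{-\beta\lambda/100}.
$$

For $\beta\lambda\ge4000\rho^2$ we have $z<e^{-10}$, and the sum is below $10^{-4}$. ∎

### Bloch matrices on the dice pattern

Let $\omega=\zeta^2$ and $z_a=e^{i\mathbf k\cdot\boldsymbol\delta_{2a}}$, with $a$ taken modulo 3. Then $z_0z_1z_2=1$. Put

$$
f=\sum_az_a,\qquad r=|f|,\qquad f_+=\sum_a\omega^{2a}z_a,\qquad f_-=\sum_a\omega^{2a}\bar z_a .
$$

In the (B, C) basis,

$$
T_0=(f,\bar f)/\sqrt2,\qquad T_2=(f_+,f_-)/\sqrt2,\qquad T_5=(f_+,-f_-)/\sqrt2 .
$$

For $r\neq0$, use the orthonormal basis $(\bar f,\pm f)^{\mathsf T}/(\sqrt2r)$. In this basis,

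$$
T_0=(r,0),\qquad T_2=(\xi,\eta),\qquad T_5=(\eta,\xi),
$$

where $2r\xi=f_+\bar f+f_-f$ and $2r\eta=f_+\bar f-f_-f$. Define angles by $e^{i\theta_a}=z_{a+1}\bar z_{a+2}$, so that $\sum_a\theta_a=0$. Then

$$
r\xi=-\sum_a\omega^{2a}\cos\theta_a,\qquad r\eta=\sqrt3\sum_a\omega^{2a}\sin\theta_a . \tag{13}
$$

The first expression vanishes when the three cosines agree. This happens only at $\Gamma$, where $r=3$, and at $\pm\mathrm K$, where $r=0$. The second vanishes when the three sines agree. This happens only at those points and at the three $\mathrm M$ points, where $(\theta_a)$ is a permutation of $(0,\pi,\pi)$ and $r=1$.

Set $P=|\xi|^2$, $Q=|\eta|^2$ and $R=P+Q$. Direct expansion gives

$$
r^2+|f_+|^2+|f_-|^2=9,\qquad f_+\bar f_-=f^2-3\bar f,\qquad \xi^2-\eta^2=f_+f_- .
$$

It follows that

$$
R=\tfrac12(9-r^2),\qquad |\xi^2-\eta^2|^2=r^4+9r^2-6\operatorname{Re}f^3=4r^2P . \tag{14}
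$$

We need two consequences:

$$
Q\le\tfrac14(9+6r-3r^2)\le3,\qquad Q\ge2\sqrt P-P . \tag{15}
$$

The first uses $\operatorname{Re}f^3\le r^3$. The second states that $R\ge2\sqrt P$. For $r\ge1$ this follows from $2r\sqrt P=|\xi^2-\eta^2|\le R$. For $r\le1$ it follows from $R\ge4$ and $R\ge P$.

### Proof of Theorem 2(a)

**Gap.** Let $X=\lambda T_0^\dagger T_0+uT_2^\dagger T_2=\mathcal T^\dagger\mathcal T$, where $\mathcal T$ stacks $\sqrt\lambda\,T_0$ and $\sqrt u\,T_2$. It has the same nonzero spectrum as $Y=\mathcal T\mathcal T^\dagger$. On the dice pattern,

$$
Y(\mathbf k)=\begin{pmatrix}\lambda r^2&\sqrt{\lambda u}\,r\bar\xi\\ \sqrt{\lambda u}\,r\xi&uR\end{pmatrix},
$$

$$
\det(Y-y)=y\left(y-\tfrac92u\right)-r^2\left[\lambda(y-uQ)-\tfrac12uy\right]. \tag{16}
$$

By (15), this is negative for $\frac72u\le y<\frac92u$ when $\lambda\ge5u$. So exactly one band of (6) is filled, and the gap is at least $u$.

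**Chern number.** The map $\mathcal T$ identifies the filled band with the upper band of $Y$. Up to sign, its Chern number is the sum of the windings at the zeros of one component of the eigenvector.

The first component vanishes only if $r\xi=0$ and $uR>\lambda r^2$, that is, at $\pm\mathrm K$. There it is proportional to $r\bar\xi$, which has simple zeros by (13). Since $r\xi$ is even in $\mathbf k$, the two windings are equal. The index is 2.

**Ground state.** Put $y_0=\frac72u$. Then

$$
\mathcal G=-(\lambda+u)(3|\mathcal C|-b)+\operatorname{Tr}\min(Y,y_0).
$$

Compress $Y$ to the composites that have no composite neighbor. There are at least $|\mathcal C|-2b$ of them. By interlacing, the compression does not increase the last trace.

The compressed matrix is $Y'+Z$. Here $Y'$ is a direct sum of compressions of the three perfect matrices $Y$. The matrix $Z$ couples pairs of composites that lie on opposite sides of a vacant site.

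Each such vacant site touches two empty triangles, so by (12) there are at most $3N_0/2\le3b$ of them. Each contributes a term with one negative eigenvalue, so $Z$ has at most $3b$ negative eigenvalues. Weyl's inequalities [19] then give

$$
\operatorname{Tr}\min(Y'+Z,y_0)\ge\operatorname{Tr}\min(Y',y_0)-3by_0 .
$$

Let $\bar e\le2y_0$ be the value of $\operatorname{Tr}\min(Y,y_0)$ per composite in the perfect pattern. Applying (9) to the perfect matrices $Y-y_0$ gives $\operatorname{Tr}\min(Y',y_0)\ge\bar e\,(|\mathcal C|-2b)$. Altogether,

$$
\mathcal G(\mathcal C)-\mathcal G(\mathrm{dice})\ge(\lambda+u-7y_0)\,b .
$$

The coefficient is positive for $\lambda\ge24u$. ∎

To put (6) in the form (4), attach to each composite a decoupled level at energy $\frac72u$. It stays empty in the ground state.

### Proof of Theorem 2(b)

**Ground state.** Let $\mathsf A$ be the adjacency matrix of the triangular lattice. Its spectrum lies in $[-3,6]$. Let $\mathsf S$ be diagonal, equal to $+1$ on $\mathcal C$ and $-1$ elsewhere.

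The bonds between composites and vacant sites have adjacency matrix $\frac12[(\mathsf A-\frac32)-\mathsf S(\mathsf A-\frac32)\mathsf S]$, whose norm is at most $9/2$. Hence $\|T_\ell\|^2\le81/8$.

The bracket in (7) therefore has norm at most $\frac{65}8+\frac92<13$. Theorem 1 applies with $\rho=2$ and $w=13u$, and $36\rho^2w=1872u<\lambda$.

**Gap.** Set $u=1$. With the $p_-$ orbital listed first,

$$
h(\mathbf k)=\begin{pmatrix}2-R&\sqrt2\,\xi&\sqrt2\,\eta\\ \sqrt2\,\bar\xi&Q-2-\lambda r^2&\bar\eta\xi\\ \sqrt2\,\bar\eta&\bar\xi\eta&P-2\end{pmatrix}.
$$

Expanding the determinant and using (14), we obtain

$$
\det(h-E)=r^2(\lambda\mathcal B-8P)+(2+E)\left[(R-1)^2+3-E^2\right], \tag{17}
$$

where $\mathcal B=(P-2)^2-E^2+Q(P-E)$.

For $|E|\le\frac12$ we have $\mathcal B\ge(P-2)^2-\frac14+Q(P-\frac12)$. There are three cases:

- If $P\le\frac12$, then $Q\le3$ gives $\mathcal B\ge\frac12$.
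- If $\frac12\le P\le1$ or $P\ge3$, then $\mathcal B\ge\frac34$.
- If $1\le P\le3$, then (15) gives $Q>0.4$, and minimizing the quadratic gives $\mathcal B>0.3$.

Since $8P\le36$, the first term of (17) is nonnegative for $\lambda\ge120$. The second term exceeds 4, so positivity extends to $r=0$ by continuity. Thus no level lies in $[-\frac12,\frac12]$.

At $\Gamma$ the levels are $2$, $-2$ and $-2-9\lambda$. Exactly two bands are therefore filled.

**Chern number.** We count the zeros of the $p$ component $\psi_p$ of the empty band. At $\Gamma$ this band is purely $p$. At any other zero, the $s$ part $v$ obeys $T_2v=0$ and $h_sv=Ev$ with $E>0$, where $h_s$ is the lower $2\times2$ block.

At $\pm\mathrm K$ we have $f_+f_-=0$, so $T_5=\pm T_2$ and $h_sv=-2v$. These points are not zeros.

For $0<r<3$ we may take $v=(\eta,-\xi)^{\mathsf T}$. The conditions $v^\dagger h_sv>0$ and $T_2h_sv=0$ become

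$$
4r^2P>2R+\lambda r^2Q,\qquad \lambda r^2\xi\eta=(\xi\bar\eta+\bar\xi\eta)(\eta^2-\xi^2).
$$

The first requires $\xi\ne0$ and $r^2>\frac12$. If $\eta\ne0$, the second and (14) give $\lambda r\le4\sqrt P<9$, which is impossible. Hence $\eta=0$, which leaves only the three $\mathrm M$ points.

At these points $P=4$, and the empty state is indeed $(0,0,1)^{\mathsf T}$, with energy 2. First-order perturbation theory nearby gives

$$
\psi_p\simeq\frac{\sqrt2}{4\lambda+8}\left[(\lambda+4)\eta+\xi^2\bar\eta\right].
$$

Since $\lambda+4>|\xi|^2=4$, this has the same winding as $\eta$.

At $(\theta_a)=(0,\pi,\pi)$, Eq. (13) gives $d\eta=\sqrt3(\omega^2d\theta_1+\omega\,d\theta_2)$, so the zero is simple. A rotation by $120^\circ$ permutes the $\mathrm M$ points and multiplies $\eta$ by a constant phase, so the three windings agree. The empty band has Chern number $\pm3$, and the filled bands have the opposite total. ∎

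### Proof of Theorem 3

The operator $T_{\rm B}$ has unit amplitude along $\boldsymbol\delta_0,\boldsymbol\delta_2,\boldsymbol\delta_4$ and vanishes along the other directions. Each pair of adjacent composites blocks exactly one such directed bond. Hence $D=T_{\rm B}^\dagger T_{\rm B}$ has trace $3|\mathcal C|-b$.

The remaining terms of (8) have norm at most $\frac72u$, and all terms have range at most $2\nu+1$. Theorem 1 then gives the stated threshold.

On the dice pattern, $D$ acts only on sublattice B. It gives a filled band $-\lambda r^2-u/2$ with zero Chern number.

The operators $S_1,S_3,S_5$ act only on the pair $(p_-,\mathrm C)$. Place the C site at $\mathbf i+\boldsymbol\delta_1$ in the cell of $\mathbf i$. The momenta $k_1=\mathbf k\cdot(\boldsymbol\delta_3-\boldsymbol\delta_1)$ and $k_2=\mathbf k\cdot(\boldsymbol\delta_5-\boldsymbol\delta_1)$ are coordinates on the Brillouin zone. With

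$$
\Sigma(\alpha)=\begin{pmatrix}0&e^{i\alpha}\\e^{-i\alpha}&0\end{pmatrix},
$$

we have $S_1=\Sigma(0)$, $S_3=\Sigma(k_1)$ and $S_5=\Sigma(k_2)$.

On this pair $e^{-i\pi S_j/2}=-iS_j$, so

$$
U^\dagger S_{j_\nu}U=(S_3S_1)^{\nu-1}S_3=\Sigma(\nu k_1).
$$

Conjugation by $U'$ fixes the Pauli matrix $\sigma_x$ and turns $\sigma_y$ into $-\sigma_z$. The $(p_-,\mathrm C)$ block of (8) is therefore $u\,\mathbf d\cdot\boldsymbol\sigma-u/2$, with

$$
\mathbf d=(1+\cos\nu k_1+\cos k_2,\ -\sin\nu k_1,\ \sin k_2).
$$

Its length satisfies

$$
|\mathbf d|^2=1+2(1+\cos\nu k_1)(1+\cos k_2)\ge1 .
$$

Two bands are filled in total, and the gap is $(-u/2,u/2)$.

The direction $(-1,0,0)$ is attained exactly where $\nu k_1\equiv k_2\equiv\pi$. These $\nu$ points have the same nonzero Jacobian, so $\mathbf d/|\mathbf d|$ has degree $\pm\nu$. ∎

### Proof of Theorem 4

**Bands.** Set $J=1$. The dice levels are $\pm\sqrt y$, where $y$ runs over the eigenvalues of $Y$ at $\lambda=u=1$. By (15) and (16),

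$$
\det(Y-y)\le y\left(y-\tfrac92\right)+\tfrac14r^2(9-2y+6r-3r^2).
$$

At $y=4$, the first term is $-2$ and the maximum of the second is below $1.9$. At $y=\frac94$, the first term is $-\frac{81}{16}$ and the maximum of the second is below $4.6$. Thus $[-2,-\frac32]$ lies in the gap above the lowest band. The count of zeros in Theorem 2(a) applies unchanged and gives index 2, in agreement with Ref. [3].

**Ground state.** Let $H$ be the hopping matrix. Its spectrum is symmetric, so at chemical potential $-2$ the energy is $Vb-\operatorname{Tr}(H-2)_+$.

Call a vacant site $x$ *mixed* if its $n_x$ composite neighbors do not all lie on one sublattice. Split off from $H-2$ the row and column of each mixed site. Each such term has one positive eigenvalue, $\sqrt{1+n_x}-1$. Apart from isolated sites, the remainder is a direct sum of compressions of the perfect dice matrices.

Let $q$ be the value of $\operatorname{Tr}(H-2)_+$ per dice cell. Chiral symmetry assigns $q/2$ to the composite, and inversion assigns $q/4$ to each vacant site. By (9), the remainder contributes at most $qN/3$, which is the dice value. Subadditivity of $\operatorname{Tr}(\cdot)_+$ now shows that the energy exceeds the dice energy by at least

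$$
Vb-\sum_{x\ \rm mixed}\left(\sqrt{1+n_x}-1\right).
$$

Let $e_0$ and $e_2$ count the empty and doubly occupied triangles at $x$, so that $2n_x=6+e_2-e_0$. A mixed site falls into one of three cases:

- $n_x=2$ and $e_0\ge2$;
- $n_x=3$ and $e_0=e_2\ge1$;
- $n_x\ge4$ and $e_2\ge2(n_x-3)$.

In each case,

$$
\sqrt{1+n_x}-1\le\tfrac{\sqrt3-1}2\,e_0+\tfrac{3-\sqrt3}2\,e_2 .
$$

Summing over vacant sites and using (12) gives $\sum e_0=3N_0\le6b$ and $\sum e_2=N_2\le2b$. The excess energy is therefore at least $(V-2\sqrt3)\,b$.

**Low filling.** On the dice pattern $\operatorname{tr}Y=(9+r^2)/2\le9$, so every level is at least $-3$.

Now fill alternate rows with composites. Only the bonds $j=1,2,4,5$ are active, and at $\mathbf k=0$ we find $T_0=4/\sqrt2$ and $T_2=-2/\sqrt2$. The spectrum thus reaches $-\sqrt{10}$.

Place these stripes on two thirds of a large torus and leave the rest vacant. The composite density is $1/3$, and by interlacing a positive density of levels lies below $-3.1$. At any smaller filling, this arrangement has lower energy than the dice pattern. ∎
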